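\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title{Existence and Non-Universality of the Maximum Drag Reduction Edge in Wall Bounded Flows with a Viscosity Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum drag reduction (MDR) asymptote of polymer solutions has been identified, within a closure model, with the edge of turbulence in a fluid whose viscosity depends on the distance from the wall. In this Letter we study this edge in the full Navier-Stokes equations, with no closure and no empirical input. For linear viscosity profiles we prove that the critical slope stays between two positive constants as the Reynolds number grows, so that the edge is a log-law. Among all profiles that are increasing up to a factor $M$, the highest energy-stable velocity is $M^{1/4}\ln(1+y^+/M^{1/4})$, within absolute constants. The edge is therefore not universal. We construct profiles that sustain non-laminar motion while every solution exceeds any prescribed log-law far from the wall.
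\end{abstract}
\maketitle

Away from the walls of a turbulent channel, the mean velocity of a Newtonian fluid follows von K\'arm\'an's law
\begin{equation}
V^+(y^+)=\kappa_{\rm K}^{-1}\ln y^++B\ ,
\end{equation}
with $\kappa_{\rm K}\approx0.4$. We take $x$ along the flow, $y$ normal to the walls and $z$ across the flow. The half-width $L$, the pressure gradient $p'$ and the kinematic viscosity $\nu_0$ define the friction velocity $u_\tau=\sqrt{p'L}$, the Reynolds number $R$ and the wall units:
\begin{equation}
R=u_\tau L/\nu_0\ ,\quad y^+=u_\tau y/\nu_0\ ,\quad V^+=V/u_\tau\ .
\end{equation}
We work in these units and drop the superscript.

Polymer additives raise the mean velocity, but their effect saturates near the maximum drag reduction (MDR) asymptote found by Virk \cite{Virk},
\begin{equation}
V(y)=\kappa_{\rm V}^{-1}\ln(e\,\kappa_{\rm V}y)\ ,\quad \kappa_{\rm V}^{-1}\approx11.7\ .\label{virk}
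\end{equation}
Benzi, De Angelis, L'vov and Procaccia \cite{BDLP} explained this law as the edge beyond which turbulence cannot exist in a fluid with an effective viscosity $\nu(y)$. They made two predictions about the Navier-Stokes equations with such a viscosity. The first is that a linear viscosity profile has a critical slope, corresponding to the MDR, above which turbulence disappears. The second is that the edge is universal: whatever $\nu(y)$ is, a flow pushed above the MDR collapses to a stable laminar state.

The purpose of this Letter is to examine both predictions without approximation. We prove that the critical slope exists, solve the maximum problem for energy-stable flows up to absolute constants, and disprove the second prediction. We begin by recalling what is known.

The theory of Refs.~\cite{LPPT,BDLP}, reviewed in \cite{RMP,BC}, relates the mean shear $S=dV/dy$ and the Reynolds stress $W=-\langle u_xu_y\rangle$ by
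\begin{equation}
\nu S+W=1\ ,\qquad \nu\frac{\Delta^2}{y^2}+\frac{\sqrt W}{\kappa_{\rm K}y}=S\ .\label{closure}
\end{equation}
The first equation is the momentum balance for $y\ll R$. The second is a model of the energy balance. A scaling argument expresses $\Delta$ through the slope of $\nu$ and the measured Newtonian sublayer thickness $\delta\approx6$. Then $W$ vanishes when the slope reaches $1/2\delta$, which gives $\kappa_{\rm V}^{-1}\approx12$.

Simulations confirm that a linear viscosity profile reduces drag \cite{linear}, and computed edge states have mean profiles close to Eq.~(\ref{virk}) \cite{XG}. On the other hand, the observed profiles are not exactly logarithmic \cite{WDK}, elastic instabilities matter near the MDR \cite{EIT}, and polymers can exceed the MDR by relaminarizing pipe flow at moderate Reynolds numbers \cite{CLH}. Rigorous bounds on viscoelastic drag have appeared recently, but they reach large Reynolds numbers only for vanishing elasticity \cite{CCW}. Studies of viscosity stratification such as \cite{GLP,LZ} concern small disturbances. To our knowledge neither prediction has been decided.

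Our starting point is the system to which the predictions refer,
\begin{equation}
\partial_t\B U+\B U\cdot\nabla\B U=-\nabla p+\nabla\cdot[2\nu\,\B s(\B U)]+\B e_x/R\ ,\label{NS}
\end{equation}
where $\nabla\cdot\B U=0$ and $\B s$ is the rate of strain. There is no slip at $y=0$ and $y=2R$, and the flow has arbitrary periods in $x$ and $z$. A profile is a bounded function $\nu(y)\ge1$ that is symmetric about $y=R$. A solution is a Leray-Hopf weak solution, so no regularity is assumed. We write $r=\min(y,2R-y)$ for the distance to the nearest wall and $\tau=1-y/R$ for the total stress. The laminar flow $V_L$ has shear $S_L=\tau/\nu$, and a disturbance $\B u$ of any size obeys
\begin{gather}
\frac{d}{dt}\int\frac{|\B u|^2}{2}\le\PP-\DD\ ,\label{energy}\\
\PP=-\int S_Lu_xu_y\ ,\quad \DD=\int2\nu|\B s(\B u)|^2\ge\int|\nabla\B u|^2\ .\nonumber
\end{gather}
The laminar flow is called energy stable if $\PP\le\DD$ for all disturbances and all periods \cite{Joseph}. If $\PP\le\theta\DD$ with $\theta<1$, every solution converges to it exponentially. Selecting a mean profile by marginal stability is an idea that goes back to Malkus \cite{Malkus}.

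The point on which our results turn is that $\DD$ contains two kinds of dissipation, which Eq.~(\ref{closure}) merges into one. Consider a Fourier mode with horizontal wave number $k>0$ and normal velocity $v(y)$. Its velocity along the wave vector is $iw$, with $w=v'/k$. Let $g$ be the other horizontal component, and put $\B q=(w,g)$. For this mode
\begin{equation}
\DD=\!\int\!\nu\big(|w'+kv|^2+|g'|^2+4k^2|w|^2+k^2|g|^2\big)dy\ ,\label{D}
\end{equation}
and $|\PP|\le\int|S_L||v||\B q|\,dy$. The modes contribute additively, and those with $k=0$ have $\PP=0$. The first two terms in Eq.~(\ref{D}) resist the sliding of horizontal planes over each other. The last two resist deformation within the planes.

Write $[f]_\rho^2=\int_{r<\rho}r|f|^2dy$ and $[f]=[f]_R$. In Appendix~\ref{A} we prove that if $\nu\ge\alpha r$, then
\begin{equation}
\alpha\big([\B q']^2+k^2[\B q]^2\big)\le\tfrac85\DD\ ,\label{I1}
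\end{equation}
and that for all $\mu>0$ and $0<\rho\le R$,
\begin{equation}
\int_{r<\rho}\!\frac{|v||\B q|}{r}dy\le2\Big(1+\frac R\rho\Big)\frac k\mu\big([\B q']^2+\mu^2[\B q]_\rho^2\big)\ .\label{I2}
\end{equation}
No factor of $\ln R$ appears in either inequality.

Consider first the linear profiles
\begin{equation}
\nu_\alpha=\max(1,\alpha r)\ .\label{lin}
\end{equation}
For $1/\alpha\le y\ll R$ their laminar flow is Eq.~(\ref{virk}) with $\kappa_{\rm V}=\alpha$. The marginal state of Ref.~\cite{BDLP} is the case $\alpha=1/12$. Since $|S_L|\le1/(\alpha r)$, Eqs.~(\ref{I1}) and (\ref{I2}) with $\rho=R$ and $\mu=k$ give
\begin{equation}
|\PP|\le(\alpha_*/\alpha)^2\DD\ ,\qquad\alpha_*=\sqrt{32/5}\approx2.53\ .\label{star}
\end{equation}
Thus for $\alpha>\alpha_*$ every solution becomes laminar, at every Reynolds number. In the other direction, Appendix~\ref{B} shows that there is an $\alpha_0>0$ such that, for each $\alpha\le\alpha_0$, the laminar flow has a growing normal mode at all large $R$.

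Define the critical slope $\alpha_c(R)$ as the supremum of the slopes for which, with some periods, the laminar flow is linearly unstable or fails to attract every solution. Our first result is that {\em for all sufficiently large $R$,}
\begin{equation}
0<\alpha_0\le\alpha_c(R)\le\alpha_*\ .\label{res1}
\end{equation}
The edge therefore exists in Eq.~(\ref{NS}). It has the form (\ref{virk}), with a coefficient that neither vanishes nor diverges as $R\to\infty$. Appendix~\ref{E} adds that solutions with $W\not\equiv0$ exist, at arbitrarily large $R$, for slopes in $[\alpha_0,\alpha_*]$.

We can also control the flow below the edge, using the background method of Doering and Constantin \cite{DC,CD}. Let $b(y)$ be bounded and odd about the centerline, and suppose that $-\int b\,u_xu_y\le\DD$ for all disturbances. The field $\B u=\B U-\B e_x\int_0^yb$ satisfies
\[
\frac{d}{dt}\int\frac{|\B u|^2}{2}\le-\int b\,u_xu_y-\DD+\int\nu(S_L-b)\,\partial_yu_x\ .
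\]
The modes with $k>0$ contribute a non-positive amount to the right hand side. The mode $k=0$ contributes at most $-\int\nu(S-b)(S-S_L)$, where $S$ is the instantaneous shear averaged over planes. We now average over $0<t<T$ and let $T\to\infty$ along any sequence on which the averaged shear converges weakly. By convexity, the mean shear of every solution obeys
\begin{equation}
\int\nu\,(S-b)(S-S_L)\,dy\le0\ .\label{ball}
\end{equation}
For the profile (\ref{lin}), Eq.~(\ref{star}) allows $b=\beta S_L$ with $\beta=\min(1,\alpha^2/\alpha_*^2)$. The bulk velocity is $U_b=\frac12\int\nu S_LS\,dy$. Projecting $S$ on $S_L$ in Eq.~(\ref{ball}) gives
\begin{equation}
\beta U_{b,L}\le U_b\le U_{b,L}=\alpha^{-1}\big[\ln(\alpha R)-\hf+o(1)\big]\ ,\label{friction}
\end{equation}
where $U_{b,L}$ is the laminar value and $R\to\infty$. So for any fixed $\alpha>0$ the bulk velocity of every solution, turbulent or not, is of order $\ln R$. For a Newtonian fluid the lower bound given by this method is only a constant \cite{CD}.

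We turn to the maximum problem for general profiles. We say that $\nu$ has contrast at most $M$ if
\begin{equation}
\underline\nu(y)\le\nu(y)\le M\underline\nu(y)\ ,\qquad0<y<R\ ,
\end{equation}
for some non-decreasing $\underline\nu\ge1$. Monotone profiles have $M=1$, and every profile has finite contrast. Let $V_M(y)$ be the supremum of $V_L(y)$ over all profiles of contrast at most $M$ whose laminar flow is energy stable. Our second result is that {\em for all $M\ge1$, all $R$ and $0<y\le R$,}
\begin{equation}
\frac1{32}\le\frac{V_M(y)}{M^{1/4}\ln(1+y/M^{1/4})}\le732\ .\label{res2}
\end{equation}
This has the shape of Virk's law: a viscous sublayer, followed by a logarithm whose coefficient is of the order of the sublayer thickness. Here the shape follows without assuming that the viscosity is linear. The coefficient, however, grows with $M$.

The upper bound is proved in Appendix~\ref{C}. For the lower bound we use the familiar fact that a layered medium slides like its soft component and stretches like its stiff one \cite{Milton}. (Rigid layers have also been used to stabilize lubricated flows of yield-stress fluids \cite{MFN}.) Put
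\begin{equation}
\alpha=8M^{-1/4}\ ,
\end{equation}
and let $\rho$ be $R$ or $R/2$. Divide $0<r<\rho$ into an even number of layers of equal thickness $\ell\le\frac12M^{-1/2}$. Set $\nu=\nu_\alpha$ and $\nu=M\nu_\alpha$ in alternate layers, starting with a soft layer at the wall. For $r>\rho$ we require only that $\nu\ge\nu_\alpha$.

If $y<\rho$ lies in a soft layer, then $y+\ell$ lies in a stiff one, and
\[
|\B q(y)|^2\le2|\B q(y+\ell)|^2+2\ell\int_y^{y+\ell}|\B q'|^2\ .
\]
Multiplying by $r$ and integrating near both walls gives $[\B q]_\rho^2\le3[\B q]^2_{\rm stiff}+2\ell^2[\B q']^2$. By Eq.~(\ref{D}), $\alpha Mk^2[\B q]^2_{\rm stiff}\le\DD$. For $k\le1$ and $\mu^2=Mk^2/3$ we then find, with Eq.~(\ref{I1}),
\begin{equation}
\alpha\big([\B q']^2+\mu^2[\B q]_\rho^2\big)\le\big(\tfrac85+1+\tfrac4{15}\big)\DD\le3\DD\ .\label{lam}
\end{equation}
By Eq.~(\ref{I2}), the production $\PP_\rho$ in the layered region obeys
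\begin{equation}
|\PP_\rho|\le\frac{18\sqrt3}{\alpha^2\sqrt M}\,\DD\le\frac\DD2\ .\label{half}
\end{equation}
For $k>1$ the bound $|\PP_\rho|\le\DD/2$ follows at once from $|S_L|\le1$ and $\DD\ge k^2\int|\B u|^2$. With $\rho=R$ we have thus obtained a profile of contrast at most $M$ for which every solution becomes laminar.

It remains to estimate its velocity. Both $\tau$ and $1/\nu_\alpha$ are non-increasing on $(0,R)$, and the soft layers come first. Hence, for $y\le\rho$,
\begin{equation}
V_L\ge\frac12\int_0^y\frac{\tau}{\nu_\alpha}\ge\max\Big\{\frac{\ln(1+\alpha y)}{4\alpha},\frac{\ln(\alpha y)}{2\alpha}\Big\}\ .\label{VL}
\end{equation}
The first entry follows from Chebyshev's integral inequality and $\nu_\alpha\le1+\alpha y$. The second follows from $\tau/\nu_\alpha\ge1/\nu_\alpha-1/(\alpha R)$. The first entry proves the lower bound in Eq.~(\ref{res2}), with one profile serving for all $y$.

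A stable laminar flow above the MDR does not yet contradict Ref.~\cite{BDLP}. To obtain a contradiction we take $\rho=R/2$ and fill the core $r>R/2$ with fluid of constant viscosity $R/N$. Here $0<N\le N_0$, and $N_0$ is a large absolute constant. For $R\ge N_0$ and $M\ge(8N_0)^4$ we have $R/N\ge\nu_\alpha$, so Eq.~(\ref{half}) applies and the contrast is still at most $M$.

We may now use Eq.~(\ref{ball}) with $b=S_L$ in the layers and $b=0$ in the core. By the Cauchy-Schwarz inequality,
\[
\int\nu(S-S_L)^2dy\le\int\nu(S_L-b)^2dy=\frac N{12}\ .
\]
For $y\le R/2$ we have $\int_0^y\nu^{-1}\le2V_L$, and therefore
\[
|V-V_L|\le\sqrt{NV_L/6}\le V_L/2+N/12\ .
\]
Appendix~\ref{Dapp} shows that the core is unstable for $N=N_0$, and Appendix~\ref{E} supplies sustained non-laminar solutions. With Eq.~(\ref{VL}) we reach our third result. {\em There are absolute constants $M_0$ and $R_0$ such that, for $M\ge M_0$, $R\ge R_0$ and $N\le N_0$, every solution satisfies
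\begin{equation}
V(y)\ge\frac{M^{1/4}}{32}\ln\frac{8y}{M^{1/4}}-\frac{N_0}{12}\ ,\quad0<y\le\frac R2\ .\label{res3}
\end{equation}
For $N=N_0$ the laminar flow is linearly unstable, and for some $N<N_0$ there is a solution with $W\not\equiv0$.} Since $M$ is arbitrary, Eq.~(\ref{res3}) exceeds Eq.~(\ref{virk}), or any other fixed log-law, at large $y$ and $R$. The flow nevertheless need not collapse to the laminar state. The second prediction is false for Eq.~(\ref{NS}).

The limits of these results should be noted. We have not computed $\alpha_0$, so for linear profiles the value $\alpha_c=1/12$ is neither confirmed nor excluded. The upper bound in Eq.~(\ref{res2}) concerns energy stability, and a globally stable flow could be faster. The non-laminar solutions that we construct are periodic in a moving frame. We do not prove that chaotic ones exist, although Eq.~(\ref{res3}) applies to any that do. Our constants are far from optimal, and Eq.~(\ref{VL}) overtakes Virk's coefficient only at $M$ of order $10^9$. Finally, the results concern a prescribed viscosity, and we do not suggest that polymers form layers.

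In summary, the edge proposed in Ref.~\cite{BDLP} is a true property of the Navier-Stokes equations with a linear viscosity profile, and no monotone profile has an energy-stable flow that grows faster than a logarithm. But the coefficient of the logarithm is not fixed by marginality. At the energy edge it scales as the fourth root of the viscosity contrast. The layers serve only to make the fluid anisotropic. If one keeps the profile (\ref{lin}) and multiplies the last two terms of Eq.~(\ref{D}) by $M$, then Eqs.~(\ref{I1}) and (\ref{I2}), with $\mu=\sqrt Mk$, force relaminarization for all $\alpha>3.3M^{-1/4}$. An explanation of the universality of the number 11.7 must therefore use some property of polymers that restricts the effective viscosities they can produce.

\appendix
\section{The weighted inequalities}\label{A}

Recall that $v'=kw$ and that $v$ and $\B q$ vanish at the walls. Since $r''=-2\delta(y-R)$, integration by parts gives
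\[
[w'+kv]^2=[w']^2+k^2[v]^2-2k^2[w]^2-2|v(R)|^2\ .
\]
We bound the last term in two ways. First,
\[
R^2|v(R)|^2=\int_0^R(y^2|v|^2)'\le\int_0^Ry\,(3|v|^2+R^2|v'|^2)\ .
\]
Adding the same bound from the other half of the channel, we get $2|v(R)|^2\le3[v]^2/R^2+k^2[w]^2$. Second, $2v(R)=-\int rv''$ and $\int r=R^2$, so $2|v(R)|^2\le\frac12k^2R^2[w']^2$.

Combine the two bounds with weights $t=\min(1,k^2R^2/3)$ and $1-t$. Since $\frac32t(1-t)\le\frac38$,
\[
2|v(R)|^2\le k^2[v]^2+k^2[w]^2+\tfrac38[w']^2\ .
\]
It follows that $[w'+kv]^2+4k^2[w]^2\ge\frac58[w']^2+k^2[w]^2$. Inserting $\nu\ge\alpha r$ in Eq.~(\ref{D}) now gives Eq.~(\ref{I1}).

To prove Eq.~(\ref{I2}), put $E=[\B q']^2+\mu^2[\B q]_\rho^2$ and let $\|\cdot\|_\rho$ be the $L^2$ norm on $r<\rho$. The derivative of $y(1-y/\rho)|\B q|^2$ integrates to zero over $(0,\rho)$. Using this at both walls,
\begin{equation}
\|\B q\|_\rho^2\le\frac2\rho[\B q]_\rho^2+2[\B q]_\rho[\B q']\le\Big(1+\frac2{\mu\rho}\Big)\frac E\mu\ .\label{L2}
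\end{equation}
Incompressibility gives $\int_0^{2R}w=0$. The first non-zero eigenvalue of the Legendre operator is 2, so
\begin{equation}
\int_0^{2R}|w|^2\le\frac12\int_0^{2R}y(2R-y)|w'|^2\le RE\ .\label{leg}
\end{equation}
If $\mu R\ge2$, we apply Eq.~(\ref{L2}) to both $w$ and $\B q$. If $\mu R<2$, we multiply Eqs.~(\ref{L2}) and (\ref{leg}) and use $\mu R+2R/\rho\le(1+R/\rho)^2$. In both cases
\[
\|w\|_\rho\|\B q\|_\rho\le(1+R/\rho)\,E/\mu\ .
\]
Hardy's inequality $\|v/r\|_\rho\le2k\|w\|_\rho$ completes the proof.

\section{The instability at small slope}\label{B}

The mechanism is the classical one of Prandtl and Tietjens, in which the viscous wall layer destabilizes a neutral inviscid wave \cite{Tietjens,DR}. The rigorous theory \cite{GGN} treats constant viscosity and a fixed smooth profile. We need a proof that holds for variable viscosity and all large $R$.

Put $Y=\alpha y$, $H=\alpha R$, $n=\max(1,Y)$ and $U=\alpha V_L$. On $(0,H)$ we have $U'=(1-Y/H)/n$, and the rescaled viscosity is $\alpha^2n$. A stream function $\phi(Y)$ with rescaled wave number $k$ and phase speed $c$ obeys
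\begin{gather}
k^2\Gamma\phi-(\Gamma\phi'-U'\phi)'-i\epsilon\mathcal L\phi=0\ ,\label{OS}\\
\mathcal L\phi=(\partial_Y^2+k^2)[n(\phi''+k^2\phi)]-4k^2(n\phi')'\ ,\nonumber
\end{gather}
where $\Gamma=U-c$ and $\epsilon=\alpha^2/k$. We seek a solution that is even about $Y=H$, with $\phi(0)=\phi'(0)=0$ and ${\rm Im}\,c>0$. We choose first $k$ small, then $\epsilon$ small, and last $H$ large.

{\em The inviscid wave.} For $|c|\le1/8$ and $Y\ge\hf$ we have ${\rm Re}\,\Gamma^2\ge U^2/3$. The problem
\[
(\Gamma^2\psi_0')'=k^2\Gamma^2\psi_0\ ,\quad\psi_0(\hf)=1\ ,\quad\psi_0'(H)=0
\]
is therefore coercive, and its solution is analytic in $c$. We allow $H=\infty$. Testing with $e^{\gamma Y}\psi_0$, for small $\gamma>0$, shows that $\psi_0$ and $\psi_0'$ decay exponentially, uniformly in $H$. Define
\[
Z(c)=-\Gamma^2\psi_0'\big|_{1/2}=\int_{1/2}^H\Gamma^2\big(|\psi_0'|^2+k^2|\psi_0|^2\big)\ .
\]
The solution for $H=\infty$ solves the problem with finite $H$ up to a residual that tends to zero. By coercivity, $Z$ converges uniformly in $c$ as $H\to\infty$. For $H=\infty$, comparison with the trial function $e^{-k(Y-1/2)}$ gives $Z=O(k\ln^2k)$. Also $Z(0)>0$.

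Take $H=\infty$. Then $\phi_0=\Gamma\psi_0$ solves Eq.~(\ref{OS}) with $\epsilon=0$, and it continues to the wall as a solution of $\phi_0''=k^2\phi_0$. With $\Gamma_1=\hf-c$,
\begin{align*}
\phi_0(0)&=\Gamma_1\cosh\tfrac k2-(1-Z/\Gamma_1)\,k^{-1}\sinh\tfrac k2\ ,\\
\phi_0'(0)&=(1-Z/\Gamma_1)\cosh\tfrac k2-k\Gamma_1\sinh\tfrac k2\ .
\end{align*}
The ratio $G(c)=\phi_0(0)/\phi_0'(0)$ tends to $-c$ uniformly as $k\to0$. It is real for real $c$, and $G(0)>0$. We can thus fix $k$ so that $G$ has a zero $c_0\in(0,\frac18)$ with $G'(c_0)<0$. From now on $c=c_0+\sqrt\epsilon\,\xi$, with $\xi$ in a fixed disk. Constants may depend on $k$ and on this disk, but not on $\epsilon$ or $H$.

{\em The sublayer.} For $H=\infty$ and $Y<1$, Eq.~(\ref{OS}) is Airy's equation $\omega''=(k^2+i\Gamma/\epsilon)\omega$ for $\omega=\phi''-k^2\phi$. It has the solutions
\[
\omega_\pm={\rm Ai}\big(\theta_\pm\epsilon^{-1/3}(Y-c-i\epsilon k^2)\big)\ ,
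\]
with $\theta_-=e^{i\pi/6}$ and $\theta_+=e^{5i\pi/6}$. The asymptotics of Ai give, for some $\gamma>0$,
\begin{align}
|\omega_-(Y)/\omega_-(0)|&\le Ce^{-\gamma Y/\sqrt\epsilon}\ ,&&Y\le1\ ,\nonumber\\
|\omega_+(Y)/\omega_+(\hf)|&\le Ce^{-\gamma(1/2-Y)/\sqrt\epsilon}\ ,&&Y\le\hf\ .\label{airy}
\end{align}
Each derivative costs a factor $\epsilon^{-1/2}$. Moreover,
\[
\lambda\equiv\omega_+'(\hf)/\omega_+(\hf)\sim e^{i\pi/4}\sqrt{\Gamma_1/\epsilon}\ ,
\]
and $\omega_-(\sqrt\epsilon\,t)/\omega_-(0)\to\exp(-e^{-i\pi/4}\sqrt{c_0}\,t)$ for fixed $t$. By dominated convergence, the wall solution
\[
\phi_-(Y)=\int_Y^1k^{-1}\sinh[k(t-Y)]\,\omega_-(t)\,dt
\]
satisfies
\begin{equation}
\phi_-(0)/\phi_-'(0)\sim-e^{i\pi/4}\sqrt{\epsilon/c_0}\ .\label{wall}
\end{equation}
We normalize it by $\phi_-'(0)=1$. In terms of the pressure $\Pi=\Gamma\phi'-U'\phi+i\epsilon\omega'$, Eq.~(\ref{OS}) for $Y<1$ reads
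\begin{equation}
\Pi'=k^2(\Gamma\phi+i\epsilon\omega)\ .\label{press}
\end{equation}

{\em The outer problem.} Let $H$ be finite. On $(\hf,H)$ we solve Eq.~(\ref{OS}) with a source $F$ on its right hand side. At $Y=\hf$ we impose $\omega'=\lambda\omega$ and $\Pi=\Pi_0$. Write $\phi=\Gamma\psi$ and integrate by parts against $\bar\chi$, where $\psi'(H)=\chi'(H)=0$. All the remaining boundary conditions are natural ones for the weak form
\begin{equation}
a(\psi,\chi)=\int F\bar\chi-\Pi_0\big(\bar\chi-\lambda^{-1}\bar\chi'\big)\big|_{1/2}\ ,\label{weak}
\end{equation}
where
\begin{align*}
a(\psi,\chi)={}&\int\Gamma^2(\psi'\bar\chi'+k^2\psi\bar\chi)-i\epsilon\mathcal B(\Gamma\psi,\chi)\\
&+\big(\lambda^{-1}\Gamma^2\psi'\bar\chi'-2i\epsilon k^2(\Gamma\psi\bar\chi)'\big)\big|_{1/2}\ ,\\
\mathcal B(\phi,\chi)={}&\int n\big[(\phi''+k^2\phi)(\bar\chi''+k^2\bar\chi)+4k^2\phi'\bar\chi'\big]\ .
\end{align*}
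We use the norm
\begin{align*}
\|\chi\|_*^2={}&\int U^2(|\chi'|^2+|\chi|^2)\\
&+\epsilon\int nU(|\chi''+k^2\chi|^2+|\chi'|^2)\ .
\end{align*}
On $[\hf,1]$ interpolation gives the pointwise bounds
\begin{equation}
|\chi|\le C\|\chi\|_*\ ,\qquad|\chi'|\le C\epsilon^{-1/4}\|\chi\|_*\ .\label{trace}
\end{equation}

Since $nU'$ and $nU''$ are bounded, the terms of $\epsilon\mathcal B(\Gamma\psi,\chi)$ in which $\Gamma$ is differentiated are $O(\sqrt\epsilon)\|\psi\|_*\|\chi\|_*$. So is the last boundary term in $a$. The three remaining terms of $a(\psi,\psi)$ have phases tending to $0$, $-\pi/2$ and $-\pi/4$, and the first two control $\|\psi\|_*^2$. Hence $e^{i\pi/4}a$ is bounded and coercive for small $\epsilon$, uniformly in $H$. By the Lax-Milgram lemma, Eq.~(\ref{weak}) has a unique solution, which is analytic in $c$.

{\em The first solution.} Take $F=0$ and $\Pi_0=-Z$, and call the solution $\phi_1=\Gamma\psi$. The equation for $\psi_0$ gives
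\[
a(\psi-\psi_0,\chi)=i\epsilon\mathcal B(\Gamma\psi_0,\chi)+2i\epsilon k^2(\Gamma\psi_0\bar\chi)'\big|_{1/2}\ .
\]
The function $n(\partial_Y^2+k^2)(\Gamma\psi_0)=n(2k^2\Gamma+U'')\psi_0$ decays exponentially and is smooth apart from a jump at $Y=1$. Integrate by parts once to remove $\chi''$. By Eq.~(\ref{trace}), the right hand side is then $O(\epsilon^{3/4})\|\chi\|_*$. Thus $\|\psi-\psi_0\|_*=O(\epsilon^{3/4})$, and at $Y=\hf$
\[
\phi_1=\Gamma+O(\epsilon^{3/4})\ ,\quad\omega=-\frac{\Gamma^2(\psi-\psi_0)'}{i\epsilon\lambda}=O(1)\ .
\]

Continue $\phi_1$ to the wall by Eq.~(\ref{OS}). On $[0,1]$ the coefficients differ from those for $H=\infty$ by $O(1/H)$. We may use the latter, at the price of errors that vanish as $H\to\infty$ at fixed $\epsilon$. The condition $\omega'=\lambda\omega$ then makes $\omega$ a multiple of $\omega_+$. Split $\phi_1=\phi_s+\phi_f$, where
\[
\phi_f(Y)=\int_0^Yk^{-1}\sinh[k(Y-t)]\,\omega(t)\,dt\ .
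\]
By Eq.~(\ref{airy}), $\phi_f=O(\epsilon)$ on $[0,\hf]$, and its pressure at the wall is exponentially small. By Eq.~(\ref{press}), its pressure at $Y=\hf$ is $O(\epsilon)$. So $\phi_s$ solves $\phi_s''=k^2\phi_s$, and at $Y=\hf$ it has the same value and pressure as $\phi_0$, up to $O(\epsilon^{3/4})$. These two data determine it. Since $\phi_f(0)=\phi_f'(0)=0$,
\begin{equation}
(\phi_1,\phi_1')\big|_0=(\phi_0,\phi_0')\big|_0+O(\epsilon^{3/4})\ .\label{phi1}
\end{equation}

{\em The second solution.} Solve Eq.~(\ref{OS}) on $[0,1]$ with the Cauchy data of $\phi_-$ at the wall, and cut the result off smoothly between $Y=\frac23$ and $Y=\frac56$. For large $H$ the residual is exponentially small in $\epsilon^{-1/2}$. Cancel it by solving Eq.~(\ref{weak}) with $\Pi_0=0$, and continue the correction to the wall as above. The correction stays exponentially small. We obtain an exact solution $\phi_2$ that satisfies Eq.~(\ref{wall}) and has $\phi_2'(0)\to1$. It is exponentially small at $Y=\hf$, so it is independent of $\phi_1$.

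A combination of the two solutions satisfies the no-slip conditions when $\phi_1\phi_2'-\phi_1'\phi_2$ vanishes at $Y=0$. This determinant is analytic in $c$. By Eqs.~(\ref{wall}) and (\ref{phi1}), it vanishes when
\[
G'(c_0)\,\xi+e^{i\pi/4}/\sqrt{c_0}+o(1)=0\ .
\]
For every small $\epsilon$ and all $H\ge H_0(\epsilon)$, Rouch\'e's theorem gives a root near $\xi=e^{i\pi/4}/(|G'(c_0)|\sqrt{c_0})$. This root has ${\rm Im}\,c>0$.

\section{The upper bound}\label{C}

Let the laminar flow be energy stable. Let $J\subset(0,R)$ be an interval on which $\nu_-\le\nu\le\nu_+$ and $\tau\ge\tau_0>0$. We claim that
\begin{equation}
\int_J\frac{dy}\nu\le71\,\tau_0^{-1/2}(\nu_+/\nu_-)^{1/4}\ .\label{local}
\end{equation}

Use the coordinate $s=\int dy/\nu$. A tent of width $2\sigma$ is a function $T$ that rises linearly in $s$ from 0 to 1 over a length $\sigma$, falls back over the same length, and vanishes elsewhere. It has $\int T\,ds=\sigma$ and $\int\nu T'^2dy=2/\sigma$. Its mean viscosity $h(T)=\sigma^{-1}\int T\,dy$ lies in $[\nu_-,\nu_+]$.

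Take a subinterval of $J$ of $s$-length $8\sigma$. Place tents $T_1$ and $T_2$ on its first and last quarters, and suppose that $h(T_1),h(T_2)\ge h$. Let $g$ be any tent of width $\sigma$ in the middle half. Define $v$, supported in the subinterval, and $k$ by
\[
v'=\frac{T_1}{\sigma h(T_1)}-\frac{T_2}{\sigma h(T_2)}\ ,\qquad k^2=\frac1{\sigma^2h\nu_+}\ .
\]
Then $0\le v\le1$, and $v=1$ on the middle half. We test energy stability with the rolls and streaks
\[
\B u=(-tg\cos kz,\ v\cos kz,\ -k^{-1}v'\sin kz)\ .
\]
The parts of Eq.~(\ref{D}) that contain $v$ and $g$ obey
\begin{align*}
\DD_v&\le\int\nu\Big(\frac{2v''^2}{k^2}+2k^2v^2+4v'^2\Big)dy\\
&\le\frac8{k^2\sigma^3h^2}+16k^2\nu_+^2\sigma+\frac{8\nu_+}{\sigma h}=\frac{32\nu_+}{\sigma h}\ ,\\
\DD_g&\le\frac4\sigma+k^2\nu_+\frac{\sigma h(g)}2=\frac{8+h(g)/h}{2\sigma}\ .
\end{align*}
Also $\int S_Lgv\,dy\ge\tau_0\sigma/2$. Stability for every real $t$ requires $(\tau_0\sigma/2)^2\le4\DD_v\DD_g$, that is,
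\begin{equation}
\tau_0^2\sigma^4h\le256\,\nu_+\,[8+h(g)/h]\ .\label{step}
\end{equation}

Suppose that $J$ has $s$-length $8\sigma_0$ and that $\tau_0^2\sigma_0^4\nu_-\ge6144\,\nu_+$. Apply Eq.~(\ref{step}) with $\sigma=\sigma_0$ and $h=\nu_-$. It gives $h(g)\ge16h$ for every admissible $g$. In particular this holds for the two end tents of the middle half. We may therefore repeat the argument in the middle half, with $\sigma/2$ and $16h$ in place of $\sigma$ and $h$. The product $\sigma^4h$ is unchanged, so the repetition never stops. This contradicts $h\le\nu_+$. Since $8\cdot6144^{1/4}<71$, Eq.~(\ref{local}) follows.

For a general interval $J\subset(0,R)$, apply Eq.~(\ref{local}) to $J\cap\{\tau\ge\tau_0\}$ and integrate over $0<\tau_0<1$. This gives $\int_JS_L\,dy\le142(\nu_+/\nu_-)^{1/4}$.

Now split $(0,y)$ into the intervals on which $e^j\le\underline\nu<e^{j+1}$, for $j\ge0$. On each of them $\nu_+/\nu_-\le eM$ and $S_L\le e^{-j}$. With $\Lambda=183M^{1/4}$,
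\[
V_L(y)\le\sum_{j\ge0}\min(\Lambda,ye^{-j})\le4\Lambda\ln(1+y/\Lambda)\ .
\]
In the last step we used $\min(1,t)\le2t/(1+t)$ and bounded the terms with $j\ge1$ by an integral. This proves the upper bound in Eq.~(\ref{res2}).

\section{The unstable core}\label{Dapp}

Measure lengths in units of $R$, and move with the velocity $V_L(R/2)$. The core then has half-width $\hf$ and viscosity $1/N$. It carries a Poiseuille flow of Reynolds number $N^2/16$, whatever $M$ and $R$ are. Grenier, Guo and Nguyen \cite{GGN} proved that plane Poiseuille flow between rigid walls has a growing two-dimensional normal mode at every sufficiently large Reynolds number; see also \cite{LWZ}. Fix $N=N_0$ accordingly. Let $K$ be the wave number of this mode and $\sigma$ its eigenvalue, and put $R_0=\max(N_0,K)$.

Let $A$ be the linearized evolution operator of the whole channel, acting on solenoidal two-dimensional $L^2$ fields of wave number $K$. Let $A_0$ be that of the core with rigid walls. We extend fields on the core by zero. It suffices to prove that, in operator norm,
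\begin{equation}
(N-A)^{-1}\to(N-A_0)^{-1}\label{resolv}
\end{equation}
along every sequence with $M\to\infty$ and $R\ge R_0$. Indeed, the isolated eigenvalue $1/(N-\sigma)$ then persists, and $A$ has an eigenvalue near $\sigma$.

Let $\B u=(N-A)^{-1}\B f$, where $\|\B f\|\le1$ and $\B f$ converges weakly along the sequence. The shear in the core is at most $N/2$. Together with Eq.~(\ref{half}) this gives
\[
{\rm Re}\,\langle\B f,\B u\rangle=N\|\B u\|^2+\DD-\PP\ge\tfrac34N\|\B u\|^2+\tfrac12\DD\ .
\]
So the inverse exists, and $\|\B u\|$ and $\DD$ are bounded. By Eq.~(\ref{D}), $\B u$ is bounded in $H^1$ of the core.

Equation~(\ref{lam}) applies because $K/R\le1$. In the present units it gives $[\B q']^2=O(M^{1/4})$ and $[\B q]_\rho^2=O(M^{-3/4})$, with $\rho=\hf$. By Eq.~(\ref{L2}), $\B q\to0$ in $L^2$ outside the core. Hence $v\to0$ uniformly there. At the two boundaries of the core,
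\[
\rho^2|\B q|^2\le2[\B q]_\rho^2+2\rho[\B q]_\rho[\B q']\to0\ .
\]
Thus a subsequence of $\B u$ converges strongly in $L^2$ to a field that is supported in the core and vanishes on its boundaries. Testing the equation with fields supported in the core identifies this limit as $(N-A_0)^{-1}$ applied to the weak limit of $\B f$. Since $(N-A_0)^{-1}$ is compact, Eq.~(\ref{resolv}) follows.

\section{The non-laminar solutions}\label{E}

We use the generalized Hopf theorem of Chow, Mallet-Paret and Yorke \cite{CMY}; see also \cite{Ize}. Consider a smooth family of finite-dimensional vector fields that vanish at the origin and depend on a real parameter $\eta$. Suppose that the Jacobian at the origin is invertible at $\eta_0$, and has no imaginary eigenvalues for nearby $\eta\ne\eta_0$. Suppose also that the number of its eigenvalues with positive real part differs on the two sides of $\eta_0$. Then non-constant periodic orbits bifurcate from the origin at $\eta_0$.

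We have two families. One is the linear profile in the variables of Appendix~\ref{B}, with $H$ large and fixed and $\eta=\alpha\ge\alpha_0$. The other is the layered profile with a core, with $M$ and $R$ fixed and $\eta=N\le N_0$. Each is linearly unstable at one end. Each is strictly energy stable at the other end. For the first family this is Eq.~(\ref{star}). For the second it follows from Eq.~(\ref{half}), because the shear in the core vanishes as $N\to0$.

Restrict the equations to two-dimensional flows with the period of the unstable mode. The linearized operator has compact resolvent, and it is defined by a sectorial form that is analytic in $\eta$. Near a given $\eta$, choose $C>0$ so that all eigenvalues have ${\rm Re}\,\sigma<C$ and none has ${\rm Re}\,\sigma=-C$. Form the product $\prod_{i,j}(\sigma_i+\bar\sigma_j)$ over the finitely many eigenvalues with ${\rm Re}\,\sigma>-C$. It is real-analytic in $\eta$. It vanishes exactly when the spectrum contains both $\sigma$ and $-\bar\sigma$ for some $\sigma$.

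The set of such $\eta$ is therefore either discrete or the whole interval, and it omits the stable end. So imaginary eigenvalues occur only at isolated values of $\eta$. At one of them, $\eta_0$, the number of unstable eigenvalues changes. The $x$-independent modes decay, so in a suitable uniformly moving frame no eigenvalue at $\eta_0$ is zero.

The nonlinearity is a bounded quadratic map from the solenoidal fields in $H_0^1$ to their dual. The center manifold theorem in Hilbert spaces \cite{HI} thus reduces the flow near $\eta_0$ to a finite-dimensional family, to which the Hopf theorem applies. We obtain non-laminar solutions that are periodic in the moving frame. In two dimensions Eq.~(\ref{energy}) is an equality, and its average over a period gives $\int S_LW=\langle\DD\rangle>0$. Hence $W\not\equiv0$.

\end{document}
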